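\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\I}{I}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Random quantum channels: an elementary proof]{Random quantum channels: an elementary proof of the eigenvalue confinement theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
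\subjclass[2020]{60B20, 81P45, 94A40}
\keywords{Random quantum channel, Random projector, Majorization, Minimum output entropy}

\begin{abstract}
Collins and Nechita found the optimal majorization bound for the outputs of a large Haar random quantum channel with fixed output dimension. We give a short, self-contained proof of their theorem, optimality included. The main step bounds the norm of a product of two random projectors by adding one dimension and taking the ratio of two explicit moments. It uses no free probability, eigenvalue density or concentration theorem, and it holds in every finite dimension.
\end{abstract}

\maketitle

\section{Introduction}

The counterexamples of Hayden and Winter \cite{HW} and of Hastings \cite{Has} to the additivity of minimum output entropies rest on the fact that \emph{every} output of a suitable random channel is quite mixed. Collins and Nechita \cite{CN} gave this fact a sharp form, which does not depend on a choice of entropy. Their main theorem, stated in full as Theorem \ref{thm:main} below, can be summarized as follows.

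\begin{theorem}
Fix an output dimension $k$ and $t\in(0,1)$, and let $\Phi_n$ be the random channels \eqref{eq:channel}. Almost surely, as $n\to\infty$, the spectra of all outputs of $\Phi_n$ are majorized, up to a vanishing error, by the probability vector $\beta^{(t)}$ of \eqref{eq:beta}. Every probability vector with this property majorizes $\beta^{(t)}$.
\end{theorem}

The proof in \cite{CN} is a short reduction to a substantial theorem of Collins \cite{Col}, which gives the limit $\phi$ of the norm of a product of two random projectors. The difficulty lies in that theorem, and above all in the absence of eigenvalues beyond $\phi$. In this paper we prove everything that is needed from unitary invariance. The difficult half becomes the following inequality, where $\phi$ is the explicit function \eqref{eq:phi}.

\begin{theorem}
Let $P$ be a fixed projector of rank $m\geq1$ and $Q$ a uniformly random projector of rank $d\geq1$ on $\C^N$. For every integer $r\geq1$,
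\[
\E\norm{PQP}^r\leq\Big(\phi\Big(\frac mN,\frac dN\Big)+\frac rN\Big)^r .
\]
\end{theorem}

Here is the idea. We enlarge the space and both projectors by one dimension, which can only increase the norm. The new diagonal entry $a$ has explicit moments and is \emph{independent} of the original projectors. Weighting by $a^p$ therefore leaves the law of $\norm{PQP}$ unchanged. On the other hand, under this weight the enlarged norm is bounded on average by a ratio of two moments of $a$. The best choice of $p$ gives exactly $\phi$.

We know of no earlier use of this argument, but it has close relatives. Bounding a maximum by high moments over the sphere is the method of Harrow \cite[Section 3]{Har} and of Dartois and McKenna \cite{DM}. The weight $a^p$ is a polynomial analogue of the tilt by spherical integrals of Guionnet and Husson \cite{GH}. Adding a boundary that makes a model explicit, and then optimizing over it, is a familiar device in last passage percolation \cite{Sep}. For the matching lower bound we use finitely many steps of the reduction behind the matrix models of Killip and Nenciu \cite{KN} and of Edelman and Sutton \cite{ES}. The passage from projectors to channels follows \cite{CN}. All the steps are proved below.

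Section \ref{sec:proj} treats two random projectors. Section \ref{sec:channels} describes the channels and reviews the earlier proofs. Section \ref{sec:confine} contains the main theorem and its consequence for entropies.

\section{Random projectors}\label{sec:proj}

\subsection{A reminder of unitary invariance}

All projectors are orthogonal, and $P_x$ is the projector onto the line through a unit vector $x$. A random projector of given rank is \emph{uniform on $H$} if its range lies in $H$ and its law is invariant under conjugation by the unitaries of $H$. We use the operator norm, for which $\norm{PQP}=\norm{QP}^2=\norm{QPQ}$. When $Q$ is uniform, the law of this quantity depends on $P$ only through its rank.

For a positive semidefinite matrix $A$ on $\C^{m+1}$ with eigenvalues $\mu_0\geq\dots\geq\mu_m$, put
\[
h_p(A)=\sum_{i_0+\dots+i_m=p}\mu_0^{i_0}\cdots\mu_m^{i_m}.
\]
Keeping only the terms of $h_{p+r}(A)$ with $i_0\geq r$, we see that
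\begin{equation}\label{eq:h}
\norm{A}^r\,h_p(A)\leq h_{p+r}(A).
\end{equation}

\begin{lemma}\label{lem:moments}
Let $A$ be a bounded random positive semidefinite matrix on $\C^{m+1}$ whose law is invariant under unitary conjugation, and let $e$ be a fixed unit vector. For all integers $p,r\geq0$,
\[
\binom{m+p}{p}\,\E\big[\norm{A}^r\scalar{e}{Ae}^p\big]=\E\big[\norm{A}^r h_p(A)\big].
\]
\end{lemma}

\begin{proof}
By invariance, we may replace $e$ by an independent uniform unit vector $x$. It then suffices to show that $\binom{m+p}{p}\E\scalar{x}{Ax}^p=h_p(A)$ for a fixed diagonal $A$. Write $x=g/\norm{g}$, where $g$ is a standard complex Gaussian vector, so that $x$ and $\norm{g}$ are independent. Since $\E|g_i|^{2l}=l!$, the multinomial formula gives
\[
\E\norm{g}^{2p}\;\E\scalar{x}{Ax}^p=\E\Big(\sum_i\mu_i|g_i|^2\Big)^p=p!\,h_p(A).
\]
Divide this by the same identity for $A=\I$, where $h_p(\I)=\binom{m+p}{p}$.
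\end{proof}

The second lemma describes what is left of a uniform projector once it has been applied to one vector.

\begin{lemma}\label{lem:step}
Let $Q$ be a uniform projector of rank $d$ on $H$, with $0<d<\dim H$, and let $x\in H$ be a fixed unit vector. Put $a=\norm{Qx}^2$, which lies in $(0,1)$ almost surely. Define unit vectors $y$ and $x'\perp x$, and a projector $Q'$ of rank $d-1$, by
\[
y=\frac{Qx}{\norm{Qx}}=\sqrt a\,x+\sqrt{1-a}\,x',\qquad Q'=Q-P_y .
\]
Then $Q'$ is uniform on $x^\perp$ and independent of $a$. Conditionally on $x'$, it is uniform on $\{x,x'\}^\perp$.
\end{lemma}

\begin{proof}
We have $Q'y=0$ and $Q'x=Qx-\sqrt a\,y=0$, hence $Q'x'=0$. Conjugate $Q$ by an independent Haar element $W$ of the group of unitaries fixing $x$. This preserves the law of $Q$ and the value of $a$, and it turns $(x',Q')$ into $(Wx',WQ'W^*)$. The group acts transitively on the pairs formed by a unit vector of $x^\perp$ and a rank $d-1$ projector on $x^\perp$ that annihilates it. So $(x',Q')$ is independent of $a$ and uniformly distributed among these pairs, which gives both claims.
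\end{proof}

\subsection{The norm of a product of two projectors}

For $\alpha,t\in(0,1]$ with $\alpha+t\leq1$, define
\begin{equation}\label{eq:phi}
\phi(\alpha,t)=1-\Big(\sqrt{(1-\alpha)(1-t)}-\sqrt{\alpha t}\Big)^2=\Big(\sqrt{\alpha(1-t)}+\sqrt{t(1-\alpha)}\Big)^2 .
\end{equation}
Put $\phi(\alpha,t)=1$ if $\alpha+t>1$, and $\phi(0,t)=0$. The function $\phi$ is continuous on $(0,1]^2$.

\begin{theorem}\label{thm:proj}
Let $P$ be a fixed projector of rank $m\geq1$ and $Q$ a uniform projector of rank $d\geq1$ on $\C^N$. Put $\lambda=\norm{PQP}$.
\begin{enumerate}
\item[(a)] With $\phi=\phi(m/N,d/N)$, for all integers $r\geq0$ and all $\e>0$,
\[
\E\lambda^r\leq(\phi+r/N)^r\qquad\text{and}\qquad\P(\lambda>\phi+\e)\leq2e^{-N\e^2/4}.
\]
\item[(b)] Suppose that $N,m,d$ depend on $n$, with $N\geq n$, $m/N\to\alpha$ and $d/N\to t$, where $\alpha,t\in(0,1)$. Then, for all $\e>0$,
\[
\sum_n\P\big(\lambda<\phi(\alpha,t)-\e\big)<\infty .
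\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
We may assume $m+d<N$, since otherwise $\phi=1$. On $\C^{N+1}=\C e\oplus\C^N$, let $\tilde P=P_e+P$, let $\tilde Q$ be a uniform projector of rank $d+1$, and put $a=\norm{\tilde Qe}^2$. By Lemma \ref{lem:step}, we can take $Q=\tilde Q'$. Then $Q\leq\tilde Q$, and $\lambda$ is independent of $a$.

Let $A=\tilde P\tilde Q\tilde P$, viewed as a matrix on the $(m+1)$-dimensional range of $\tilde P$. Its law is unitarily invariant, $\scalar{e}{Ae}=a$, and $\lambda\leq\norm{A}$ because $QP=Q(\tilde Q\tilde P)P$. Lemma \ref{lem:moments} with $r=0$, applied first to $A$ and then to $\tilde Q$, gives
\[
Z_p:=\E h_p(A)=\binom{m+p}{p}\E a^p=\frac{\binom{m+p}{p}\binom{d+p}{p}}{\binom{N+p}{p}}=\prod_{q=1}^p\frac{(m+q)(d+q)}{q(N+q)} .
\]
Using in turn independence, Lemma \ref{lem:moments} and \eqref{eq:h}, we obtain
\begin{equation}\label{eq:key}
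Z_p\,\E\lambda^r=\binom{m+p}{p}\E[\lambda^ra^p]\leq\binom{m+p}{p}\E\big[\norm{A}^ra^p\big]=\E\big[\norm{A}^rh_p(A)\big]\leq Z_{p+r}.
\end{equation}

It remains to choose $p$. Put $\alpha=m/N$, $t=d/N$, $u=\sqrt{\alpha t}$ and $v=\sqrt{(1-\alpha)(1-t)}$. Note that $v>u$, as $\alpha+t<1$. Inequality \eqref{eq:key} says that
\[
\E\lambda^r\leq\prod_{q=p+1}^{p+r}f(q/N),\qquad\text{where}\quad f(c)=\frac{(\alpha+c)(t+c)}{c(1+c)}=1+\frac{u^2}{c}-\frac{v^2}{1+c}.
\]
At $c_0=u/(v-u)$ we have $f(c_0)=1-(v-u)^2=\phi$, and $f'\leq1$ on $(0,\infty)$. With $p=\lfloor c_0N\rfloor$, each $q/N$ lies in $(c_0,c_0+r/N]$, so each factor is at most $\phi+r/N$. This proves the moment bound.

For the tail bound we may assume $\phi+\e<1$. Markov's inequality with $r=\lfloor N\e/2\rfloor$ yields
\[
\P(\lambda>\phi+\e)\leq\Big(\frac{\phi+\e/2}{\phi+\e}\Big)^r\leq e^{-r\e/2}\leq2e^{-N\e^2/4}.\qedhere
\]
\end{proof}

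Let $x$ be a fixed unit vector and $0<d<N$. We have $\phi(1/N,d/N)\leq d/N+3/\sqrt N$. Applying (a) with $P=P_x$ to both $Q$ and $\I-Q$, we get
\begin{equation}\label{eq:vector}
\P\Big(\big|\norm{Qx}^2-d/N\big|>\e+3/\sqrt N\Big)\leq4e^{-N\e^2/4}.
\end{equation}

\begin{proof}[Proof of (b)]
If $\alpha+t>1$, the two ranges share a unit vector for large $n$, and $\lambda=1$. Assume $\alpha+t\leq1$. Fix an integer $L\geq1$ and a unit vector $x_0$, and let $n$ be large. Without changing the law of $\lambda$, we take $P$ uniform on $x_0^\perp$ and independent of $Q$.

We apply Lemma \ref{lem:step} alternately to the two projectors, starting from $T_0=Q$ and $T_1=P$. For $j=0,\dots,2L-1$, the lemma applied to $T_j$ and $x_j$ produces
\[
a_j=\norm{T_jx_j}^2,\qquad y_j=\sqrt{a_j}\,x_j+\sqrt{1-a_j}\,x_{j+1},\qquad T_{j+2}=T_j-P_{y_j}.
\]
Write $H_j=\{x_0,\dots,x_{j-1}\}^\perp$, with $H_0=\C^N$. The construction maintains the following property: \emph{the vectors $x_0,\dots,x_j$ are orthonormal and, conditionally on them, $T_j$ and $T_{j+1}$ are independent and uniform on $H_j$ and $H_{j+1}$ respectively.} Indeed, this holds for $j=0$. At step $j$, the pair $(x_{j+1},T_{j+2})$ is computed from $T_j$ and $x_j$ alone, so it is conditionally independent of $T_{j+1}$. By the lemma, $x_{j+1}\in H_{j+1}$, and $T_{j+2}$ is uniform on $H_{j+2}$ given $x_0,\dots,x_{j+1}$.

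The space $H_j$ has dimension $N-j$. The rank of $T_j$ is $d-\lfloor j/2\rfloor$ for even $j$ and $m-\lfloor j/2\rfloor$ for odd $j$. So the lemma does apply at each step when $n$ is large. Moreover, \eqref{eq:vector} shows that for any $\delta>0$, outside events whose probabilities are summable in $n$, every even $a_j$ is within $\delta$ of $t$ and every odd $a_j$ is within $\delta$ of $\alpha$.

Now $\xi=y_0+y_2+\dots+y_{2L-2}$ lies in the range of $Q$, and $\eta=y_1+y_3+\dots+y_{2L-1}$ lies in the range of $P$. The unit vectors $y_i$ and $y_j$ are orthogonal when $|i-j|\geq2$. Hence $\norm{\xi}=\norm{\eta}=\sqrt L$, and
\[
\sqrt\lambda=\norm{QP}\geq\frac{\scalar{\xi}{\eta}}{L}=\frac1L\sum_{j=0}^{2L-2}\sqrt{(1-a_j)\,a_{j+1}} .
\]
When the $a_j$ are alternately equal to $t$ and $\alpha$, the right-hand side is
\[
\sqrt{\alpha(1-t)}+\Big(1-\frac1L\Big)\sqrt{t(1-\alpha)}\geq\sqrt{\phi(\alpha,t)}-\frac1L .
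\]
We conclude by taking $L$ large and then $\delta$ small.
\end{proof}

\section{Random quantum channels}\label{sec:channels}

\subsection{The model}

Fix an integer $k\geq1$ and $t\in(0,1)$. For each $n$, let $J_n:\C^{d_n}\to\C^n\otimes\C^k$ be a fixed isometry, where $t_n=d_n/(nk)\to t$, and let $U_n$ be a Haar unitary on $\C^n\otimes\C^k$. The channel $\Phi_n:\M_{d_n}(\C)\to\M_k(\C)$ is
\begin{equation}\label{eq:channel}
\Phi_n(X)=\trace_n\big(U_nJ_nXJ_n^*U_n^*\big),
\end{equation}
where $\trace_n$ is the partial trace over $\C^n$. This is the model of \cite{CN}, with the embedding $\chi_n$ written as $X\mapsto J_nXJ_n^*$. Nothing is assumed about the dependence between different values of $n$. The projector $Q_n=U_nJ_nJ_n^*U_n^*$ is uniform of rank $d_n$.

\subsection{Known proofs}

Concentration of measure gives entropy bounds for random subspaces \cite{HLW}, but in its usual form it does not locate the exact edge $\phi$. In \cite{CN}, the upper bound on $\norm{PQP}$ is taken from \cite[Theorem 4.15]{Col}, which goes through the Jacobi unitary ensemble and the asymptotics of Jacobi polynomials; see also \cite{Led}. The lower bound comes from asymptotic freeness and a free multiplicative convolution.

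The limit of $\norm{PQP}$ is also a special case of the strong asymptotic freeness of Collins and Male \cite{CM}, and strong convergence can now be proved by the polynomial method \cite{CGH}. Recent work on additivity relies on strong convergence for its one-channel estimates \cite{LLNW,LW}. Belinschi, Collins and Nechita \cite{BCN} identified the exact limit of the set of output spectra. These results go beyond the theorem considered here, and we do not reprove them.

The most elementary alternative we know is to bound row sums in the matrix models of \cite{KN,ES}, as Silverstein did for Wishart matrices \cite{Sil}. This requires carrying the reduction to its end, controlling all of its coefficients at once (their number is of order $N$), and maximizing the row sums along the diagonal. The single step \eqref{eq:key} replaces all of this.

The ratio in \eqref{eq:key} is what makes the bound sharp. The direct moment estimate $\norm{A}^p\leq h_p(A)$ leads to the geometric mean of $f(1/N),\dots,f(p/N)$, whereas the ratio picks out the minimum of $f$.

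\section{Almost sure confinement of the eigenvalues}\label{sec:confine}

\subsection{Main result}

Let $\Delta_k\subset\R^k$ be the probability simplex, equipped with the $\ell^1$ distance. Let $s_j$ denote the sum of the $j$ largest entries of a vector, or of the $j$ largest eigenvalues of a Hermitian matrix. For $x,\beta\in\Delta_k$, we write $x\prec\beta$ if $s_j(x)\leq s_j(\beta)$ for all $j$. The set $S(\beta)=\{x\in\Delta_k:x\prec\beta\}$ is the convex hull of the permutations of $\beta$ \cite[Chapter II]{Bha}, and $S(\beta)+\e$ denotes its $\e$-neighborhood in $\Delta_k$. Define
\begin{equation}\label{eq:beta}
\beta^{(t)}_j=\phi\Big(\frac jk,t\Big)-\phi\Big(\frac{j-1}k,t\Big),\qquad1\leq j\leq k.
\end{equation}
On $(0,1-t]$, the function $\phi(\alpha,t)=t+(1-2t)\alpha+2\sqrt{t(1-t)\alpha(1-\alpha)}$ is concave in $\alpha$ and reaches its maximum $1$ at $\alpha=1-t$. Hence $\phi(\cdot,t)$ is concave and non-decreasing on $[0,1]$. It follows that $\beta^{(t)}$ is a non-increasing probability vector, with $s_j(\beta^{(t)})=\phi(j/k,t)$.

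Finally, put $M_{n,j}=\max_\rho s_j(\Phi_n(\rho))$, where $\rho$ runs over all input density matrices.

\begin{theorem}\label{thm:main}
Almost surely,
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}M_{n,j}=s_j(\beta^{(t)}),\qquad1\leq j\leq k.
\end{equation}
In particular:
\begin{enumerate}
\item[(i)] Almost surely, for every $\e>0$ and all large enough $n$,
\[
\spec(\Phi_n(\rho))\in S(\beta^{(t)})+\e\qquad\text{for all density matrices }\rho.
\]
\item[(ii)] Let $\beta\in\Delta_k$. Suppose that for every $\e>0$, with positive probability, there are infinitely many $n$ such that $\spec(\Phi_n(\rho))\in S(\beta)+\e$ for all $\rho$. Then $\beta^{(t)}\prec\beta$.
\end{enumerate}
\end{theorem}

Two lemmas carry Theorem \ref{thm:proj} over to channels. Let $\mathcal G_j$ be the set of projectors of rank $j$ on $\C^k$. For $\Pi\in\mathcal G_j$, put $\lambda_n(\Pi)=\norm{Q_n(\I_n\otimes\Pi)Q_n}$. Theorem \ref{thm:proj} applies to $\lambda_n(\Pi)$, with $N=nk$, $m=nj$ and $d=d_n$.

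\begin{lemma}\label{lem:max}
We have $M_{n,j}=\max_{\Pi\in\mathcal G_j}\lambda_n(\Pi)$.
\end{lemma}

\begin{proof}
Ky Fan's maximum principle \cite{Bha} states that $s_j(X)=\max_{\Pi\in\mathcal G_j}\trace(\Pi X)$ for Hermitian $X$. We have $\trace(\Pi\,\Phi_n(\rho))=\trace((\I_n\otimes\Pi)\sigma)$, where $\sigma=U_nJ_n\rho J_n^*U_n^*$ runs over all density matrices supported in the range of $Q_n$. The maximum over $\sigma$ is $\lambda_n(\Pi)$.
\end{proof}

\begin{lemma}\label{lem:net}
For all $n$, $j$ and $0<\delta\leq1$,
\[
\P\big(M_{n,j}>\phi(j/k,t_n)+2\delta\big)\leq2\,(3/\delta)^{k^2}e^{-nk\delta^2/4}.
\]
\end{lemma}

\begin{proof}
Take a maximal subset of $\mathcal G_j$ whose points are more than $\delta$ apart. It lies in the unit ball of the Hermitian matrices, a real normed space of dimension $k^2$. Comparing volumes, it has at most $(1+2/\delta)^{k^2}\leq(3/\delta)^{k^2}$ points. By maximality, every $\Pi\in\mathcal G_j$ is within $\delta$ of one of them. Since $\lambda_n$ is $1$-Lipschitz, Lemma \ref{lem:max} shows that $M_{n,j}$ exceeds the maximum of $\lambda_n$ over these points by at most $\delta$. Apply Theorem \ref{thm:proj}(a) at each point.
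\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $j=k$, both sides of \eqref{eq:limit} equal $1$. Let $j<k$. By Lemma \ref{lem:net}, the Borel--Cantelli lemma and the continuity of $\phi$, we have $\limsup_nM_{n,j}\leq\phi(j/k,t)$ almost surely. For any fixed $\Pi\in\mathcal G_j$ we have $M_{n,j}\geq\lambda_n(\Pi)$. So Theorem \ref{thm:proj}(b) and the Borel--Cantelli lemma give $\liminf_nM_{n,j}\geq\phi(j/k,t)$ almost surely. This proves \eqref{eq:limit}.

As $\delta\downarrow0$, the compact sets $\{x\in\Delta_k:s_j(x)\leq s_j(\beta^{(t)})+\delta\text{ for all }j\}$ decrease to $S(\beta^{(t)})$. One of them is therefore contained in $S(\beta^{(t)})+\e$, and (i) follows from \eqref{eq:limit}.

For (ii), fix $\e>0$ and choose an outcome at which both \eqref{eq:limit} and the assumed event hold. Each $s_j$ is $1$-Lipschitz, so $M_{n,j}\leq s_j(\beta)+\e$ for infinitely many $n$. Hence $s_j(\beta^{(t)})\leq s_j(\beta)+\e$ for all $j$, and we let $\e\to0$.
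\end{proof}

\begin{remark}
The optimality statement of \cite{CN} must be read, as in (ii), with the hypothesis holding for every $\e>0$. For a single $\e$, every $\beta$ close enough to $\beta^{(t)}$ satisfies the hypothesis, and the conclusion is the inequality $s_j(\beta^{(t)})\leq s_j(\beta)+\e$ obtained above.
\end{remark}

The proof also gives explicit control on $n$, which the argument of \cite{CN} does not. The probability in Lemma \ref{lem:net} is at most $2e^{-nk\delta^2/8}$ as soon as $n\geq8k\delta^{-2}\log(3/\delta)$.

\subsection{Application to entropies}

For $p\geq1$, let $H^p(x)=\frac1{1-p}\log\sum_ix_i^p$ be the R\'enyi entropy, with the Shannon entropy at $p=1$. Put $H^p_{\min}(\Phi_n)=\min_\rho H^p(\spec\Phi_n(\rho))$. We recover the one-channel estimate used for the additivity counterexamples of \cite{CN}.

\begin{corollary}
Almost surely, $\liminf_nH^p_{\min}(\Phi_n)\geq H^p(\beta^{(t)})$ for all $p\geq1$.
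\end{corollary}

\begin{proof}
The function $H^p$ is Schur-concave, so it is at least $H^p(\beta^{(t)})$ on $S(\beta^{(t)})$. It is also uniformly continuous on $\Delta_k$. Apply Theorem \ref{thm:main}(i).
\end{proof}

\end{document}
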